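\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoC}{\mathrm{PoC}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Exact Price of Competition of the Ranking Duel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{ranking duel} of Immorlica, Kalai, Lucier, Moitra, Postlewaite, and Tennenholtz~\cite{duel}, two players each order $n$ webpages, and the winner is the one who ranks a randomly requested webpage higher. The \emph{price of competition} compares the user's welfare under the worst minimax strategy with her welfare under the best ordering. Dehghani, Hajiaghayi, Mahini, and Seddighin~\cite{poc} placed this ratio between $0.612$ (for $n\ge10$) and about $0.833$ when the user's value is linear in the rank.

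We close this gap. The price of competition of the linear ranking duel is at least $5/6$ for every $n$, and $5/6$ is attained. We also determine the limit of the worst case as $n\to\infty$, which is approximately $0.9013$. For the cost minimization version we lower the upper bound from $3$ to $17/12$ and prove a lower bound of $4/3$.

Finally, for arbitrary valuation functions we raise the lower bound from $1/4$ to $3/4$, which is again the best possible constant.
\end{abstract}

\section{Introduction}
A firm that competes for a customer has to be better than its rival, and this is a different goal from serving the customer as well as possible. Immorlica et al.~\cite{duel} showed that the two goals can call for different algorithms, and asked how much performance is lost as a result. In this paper we find the exact worst-case loss in their central example, the ranking duel.

\medskip
{\bf Dueling games.} In a dueling game, two players commit to solutions of the same optimization problem before the user's request is drawn from a known distribution. The player whose solution serves the request better wins. In the ranking duel the solutions are orderings of webpages. A social planner would sort the webpages by probability. When the probabilities are nearly equal, however, an opponent beats this ordering on all requests but one by moving its first webpage to the end. Equilibrium play is therefore randomized in general, and it is not optimal for the user.

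\medskip
{\bf Price of competition.} Dehghani et al.~\cite{poc} measure this inefficiency by the price of competition ($\PoC$), the social welfare of the worst minimax strategy divided by the optimal social welfare. They proved that it is bounded below by a constant in the ranking duel. Their bounds leave the following question open.
\begin{quote}
What is the largest fraction of the optimal social welfare that every minimax strategy of the ranking duel guarantees?
\end{quote}

\subsection{Our results}
{\bf Linear ranking duel:} The main theorem of \cite{poc} concerns non-negative linear valuation functions. It gives $\PoC\ge0.612$ for $n\ge10$ webpages, and a computer calculation there gives $0.637$ for $n\ge100$. It also states an upper bound of $0.833$, which we read as $5/6$ rounded. We prove that this upper bound is the truth.

\begin{main}\label{thm:linear}
Every linear ranking duel, with any number of webpages, has $\PoC\ge 5/6$. Equality holds for an instance with three webpages.
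\end{main}

The proof has three steps. First, we attach a price to each rank by linear programming duality, and show that the distribution of each webpage's rank is obtained by repeatedly folding the real line at these prices. Second, we show that a minimax strategy exceeds the welfare of a uniformly random ordering by exactly the total slack of the dual constraints. Third, we bound this slack from below. One argument covers all $n\ge9$. The cases $4\le n\le8$ use small certificates that can be checked by hand, and the cases $n\le3$ are treated directly.

The guarantee improves when there are many webpages. Let $\PoC_n$ be the infimum of $\PoC$ over linear ranking duels with $n$ webpages. Let $\alpha\approx0.9652$ be the solution in $(0,\pi/3)$ of
\begin{equation}\label{eq:alpha}
4-\tfrac{16}{3}\sin^2\alpha=\exp\left(-\tfrac23\alpha\tan\alpha\right).
\end{equation}

\begin{main}\label{thm:limit}
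We have $\lim_{n\to\infty}\PoC_n=\frac43\sin^2\alpha\approx0.9013$. Moreover, $\PoC_n\ge\frac43\sin^2\alpha-\frac1{n-1}$ for all $n\ge2$.
\end{main}

In particular, $\PoC\ge0.89$ for $n\ge100$. The same estimates apply to the cost minimization version, where the upper bound of \cite{poc} is $3$. Here we do not obtain the exact constant.

\begin{main}\label{thm:cost}
Every ranking duel with a linear cost function has $\PoC_{cost}\le17/12$. There are instances with $\PoC_{cost}$ arbitrarily close to $4/3$.
\end{main}

{\bf General valuation functions:} For an arbitrary non-negative valuation function, the lower bound of \cite{poc} is $1/4$. The folding structure gives the optimal constant in this setting as well.

\begin{main}\label{thm:general}
Every ranking duel has $\PoC\ge3/4$. The constant cannot be increased, even for strictly decreasing valuation functions.
\end{main}

\subsection{Related work}
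The closest work is that of Dehghani et al.~\cite{poc}, whose bounds are, to our knowledge, the best previous ones. They bound the probability that a minimax strategy inverts a pair of webpages, and then solve a factor-revealing linear program. We borrow two of their ideas. Theorems~\ref{thm:limit} and~\ref{thm:cost} use a variant of their decomposition of welfare over pairs of webpages, and Theorem~\ref{thm:general} uses the threshold decomposition behind their 0-1 principle.

Immorlica et al.~\cite{duel} represent strategies of the ranking duel by doubly stochastic matrices, and compute minimax strategies by dualizing the best response problem. Our prices are these dual variables. Ahmadinejad et al.~\cite{blotto} extend the computational results to other games. A minimax strategy of the ranking duel is also a weighted version of a popular mixed matching, which Kavitha, Mestre, and Nasre~\cite{popular} study by linear programming. Kempe and Lucier~\cite{kl} analyze welfare in a different model of competing search engines.

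Once prices are fixed, the contest for one webpage is a two-player all-pay auction with finitely many bids. With continuous bids, the equilibrium of this auction is uniform~\cite{bkv}, which explains the limit in Lemma~\ref{lem:converge}. With integer bids, equilibria can be supported on odd or on even bids; see Hart~\cite{hart} for General Lotto games and Dziubi\'nski and Jahn~\cite{dj} for all-pay auctions. Lemma~\ref{lem:fold} describes this effect for unequally spaced bids. Our proofs do not rely on the results of these papers.

\section{Model}
\subsection{Dueling games}
A dueling game has a finite set $\Omega$ of requests, a distribution $p$ on $\Omega$, a finite set $S$ of pure strategies, and values $v_\omega(s)\ge0$. The payoff of $s$ against $s'$ is $\sum_\omega p_\omega\operatorname{sgn}(v_\omega(s)-v_\omega(s'))$. The game is symmetric and zero-sum, so a mixed strategy $\x$ is \emph{minimax} exactly when no pure strategy has positive expected payoff against it. The social welfare, its optimum, and the price of competition are
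\[
\SW(\x)=\Ex_{s\sim\x}\sum_\omega p_\omega v_\omega(s),\qquad
\OPT=\max_{s}\SW(s),\qquad
\PoC=\min_{\x\text{ minimax}}\frac{\SW(\x)}{\OPT},
\]
with $\PoC=1$ if $\OPT=0$. In the cost minimization version the lower cost wins, and $\PoC_{cost}$ is the largest expected cost of a minimax strategy divided by the optimal expected cost.

\subsection{Ranking duel}
Here $\Omega=\{1,\dots,n\}$, a pure strategy is a permutation $\pi$ that gives webpage $a$ the rank $\pi(a)$, and $v_a(\pi)=f(\pi(a))$ for a function $f\ge0$. The duel is \emph{linear} if $f(i)=\gamma(n-i)+\gamma'$ with $\gamma,\gamma'\ge0$. A linear cost function charges $\gamma i+\gamma'$ for rank $i$, again with $\gamma,\gamma'\ge0$.

We assume $p_1\ge\dots\ge p_n\ge0$. Scaling $p$ changes neither the minimax strategies nor our ratios, so we allow any total weight $P=\sum_ap_a>0$. For a mixed strategy $\x$, put
\[
x_a(i)=\Pr_{\pi\sim\x}[\pi(a)=i],\qquad q_a(k)=\sum_{i\le k}x_a(i),\qquad F_a(i)=1-q_a(i-1)-\tfrac12x_a(i).
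\]
The matrix $(x_a(i))$ is doubly stochastic. For strictly decreasing $f$, an opponent who gives $a$ the rank $i$ wins request $a$ with probability $F_a(i)$, counting a tie as one half. By symmetry, $\sum_ix_a(i)F_a(i)=1/2$. We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

\section{Price of competition in the linear ranking duel}
The case $\gamma=0$ is trivial. For $\gamma>0$ the minimax strategies do not depend on $\gamma$ or $\gamma'$, and increasing $\gamma'$ moves the welfare and cost ratios toward $1$. Throughout this section we therefore take $f(i)=n-i$ and fix a minimax strategy $\x$. The optimal welfare and the \emph{loss} of $\x$ are
\[
\OPT=\sum_a(n-a)p_a,\qquad L=\OPT-\SW(\x)=\sum_ap_a\,\Ex[\pi(a)-a].
\]

\subsection{Welfare maximization ranking duel}
We begin with the structure of minimax strategies.

\begin{lemma}\label{lem:prices}
There are prices $c_1\ge\dots\ge c_n=0$ and numbers $u_1,\dots,u_n$ such that the slacks
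\[
e_a(i)=u_a+c_i-p_aF_a(i)
\]
are non-negative, and $e_a(i)=0$ whenever $x_a(i)>0$.
\end{lemma}
\begin{proof}
Consider the assignment problem with weights $p_aF_a(i)$. Since $\x$ is minimax, every permutation has weight at most $P/2$. The fractional assignment $(x_a(i))$ has weight $P/2$, so it is optimal. An optimal dual solution $(u,c)$ has the stated slacks by complementary slackness. Given $i\ge2$, choose $a$ with $x_a(i)>0$. Then $c_{i-1}-c_i\ge p_a(F_a(i-1)-F_a(i))\ge0$. Finally, shifting $u$ and $c$ by opposite constants makes $c_n=0$.
\end{proof}

Fix such a dual solution, and define
\[
d_i=c_i-c_{i+1},\qquad T_a=p_a-u_a,\qquad y_a(k)=T_a-p_aq_a(k),\qquad z_a(i)=y_a(i-1)-c_i.
\]
The sequence $y_a(k)$ is non-increasing, from $y_a(0)=T_a$ to $y_a(n)=-u_a$. The next lemma says that each term is obtained from the previous one by folding at a price.

\begin{lemma}\label{lem:fold}
For all $a$ and $i$,
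\begin{equation}\label{eq:parts}
z_a(i)^+=\tfrac12p_ax_a(i),\qquad z_a(i)^-=e_a(i),\qquad y_a(i)=c_i-|z_a(i)|.
\end{equation}
Consequently,
\begin{equation}\label{eq:rec}
z_a(1)=T_a-c_1,\qquad |z_a(i)|+z_a(i+1)=d_i\quad(1\le i<n),\qquad |z_a(n)|=u_a.
\end{equation}
\end{lemma}
\begin{proof}
The definitions give $z_a(i)=\frac12p_ax_a(i)-e_a(i)$. Both terms of this difference are non-negative and at least one is zero, which proves the first two identities. Hence $y_a(i)=c_i+z_a(i)-p_ax_a(i)=c_i-|z_a(i)|$. Substituting this into the definition of $z_a(i+1)$ and into $y_a(n)=-u_a$ gives \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:compare}
For all webpages $a,b$ and all $0\le k,l\le n$:
\begin{enumerate}
\item[(i)] $|u_a-u_b|\le|y_a(k)-y_b(l)|$;
\item[(ii)] if $y_a(k)\le y_b(l)$, then $p_a(1-q_a(k))\le p_b(1-q_b(l))$;
\item[(iii)] if $q_b(k)>0$, then $p_a(1-q_a(k))\le p_b$.
\end{enumerate}
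\end{lemma}
\begin{proof}
The map $\Phi_i(y)=c_i-|y-c_i|$ is $1$-Lipschitz and fixes every $y\le c_i$. Let $\Phi=\Phi_n\circ\dots\circ\Phi_1$. For $1\le i\le k$ we have $y_a(k)\le c_k\le c_i$, so the first $k$ maps fix $y_a(k)$. By \eqref{eq:parts}, the remaining maps send it to $y_a(n)$. Thus $\Phi(y_a(k))=-u_a$, which proves (i). Part (ii) follows from (i), because $p_a(1-q_a(k))=y_a(k)+u_a$. For (iii), choose $i\le k$ with $x_b(i)>0$. Then $z_b(i)\ge0$, so $y_b(0)\ge y_b(i-1)\ge c_i\ge y_a(k)$, and (ii) applies with $l=0$.
\end{proof}

By part (ii), $T_a\le T_b$ implies $p_a\le p_b$. After relabeling webpages of equal weight, we may assume $T_1\ge\dots\ge T_n$. We can now settle the smallest instances, which include the worst one.

\begin{lemma}\label{lem:three}
If $n\le3$, then $\SW(\x)\ge\frac56\OPT$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. The identity permutation does not beat $\x$, so
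\begin{equation}\label{eq:identity}
\sum_ap_a\,\Ex[\operatorname{sgn}(\pi(a)-a)]\le0.
\end{equation}
For $n=2$ this says $L\le0$. For $n=3$, subtracting the left side of \eqref{eq:identity} from $L$ gives
\begin{equation}\label{eq:loss3}
L\le p_1x_1(3)-p_3x_3(1).
\end{equation}
Let $H=p_1p_2/(p_1+p_2)$. Since $H\le(p_1+p_2)/4\le(2p_1+p_2)/6=\OPT/6$, it suffices to prove $L\le H$.

Put $M=p_1(1-x_1(1))$. Then $L\le M$ by \eqref{eq:loss3}. Also $L\le p_3$: if $x_1(3)>0$, then $q_3(2)>0$, and Lemma~\ref{lem:compare}(iii) gives $p_1x_1(3)\le p_3$. We may therefore assume $M>H$ and $p_3>H$. In particular, $p_2>0$ and $H>0$.

If $x_b(1)>0$, then $T_1\ge T_b\ge c_1$, so $y_1(1)=2c_1-T_1\le y_b(1)$. Lemma~\ref{lem:compare}(ii) then gives $M\le p_b(1-x_b(1))$. For $b=2$ this inequality holds even if $x_2(1)=0$, since then $x_3(1)=M/p_1>0$ and $M\le p_3\le p_2$. Therefore
\[
x_3(1)=\frac M{p_1}-x_2(1)\ge\frac M{p_1}+\frac M{p_2}-1=\frac MH-1,
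\]
and \eqref{eq:loss3} yields $L\le M-H(M/H-1)=H$.
\end{proof}

For larger $n$ we work with the total slack $E=\sum_{a,i}e_a(i)$. Let
\[
\tau_a=\frac{n-a}3-\frac{a-1}2=\frac{2n+3-5a}6.
\]

\begin{proposition}\label{prop:slack}
We have $\SW(\x)=\frac{n-1}2P+E$. Hence $\SW(\x)\ge\frac56\OPT$ if and only if $E\ge\sum_a\tau_ap_a$.
\end{proposition}
\begin{proof}
From $\sum_{a,i}x_a(i)e_a(i)=0$ we get $\sum_au_a+\sum_ic_i=P/2$. Moreover, $\sum_iF_a(i)=\Ex[\pi(a)]-\frac12$. Thus
\[
E=\frac{nP}2-\sum_ap_a\Bigl(\Ex[\pi(a)]-\frac12\Bigr)=\SW(\x)-\frac{n-1}2P.
\]
The second claim follows from $\tau_a=\frac56(n-a)-\frac{n-1}2$.
\end{proof}

The next lemma shows that the numbers $u_a$ can be far apart only if the price gaps or the slacks are large.

\begin{lemma}\label{lem:spread}
Let $\kappa_1,\dots,\kappa_n$ be reals with $\sum_a\kappa_a\le0$, and let $K=\sum_a\kappa_a^+$. For every probability vector $(w_1,\dots,w_{n-1})$,
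\[
\sum_a\kappa_au_a\le\sum_{j=1}^{n-1}w_j\Bigl(Kd_j+\sum_a|\kappa_a|\,e_a(j+1)\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $j$. Lemma~\ref{lem:fold} gives $-e_a(j+1)\le z_a(j+1)\le d_j$ for every $a$. By Lemma~\ref{lem:compare}(i),
\[
u_a-u_b\le|z_a(j+1)-z_b(j+1)|\le d_j+e_a(j+1)+e_b(j+1).
\]
Choose $\xi_{ab}\ge0$ with $\sum_b\xi_{ab}=\kappa_a^+$ and $\sum_a\xi_{ab}\le\kappa_b^-$. Since $u_b\ge0$ by \eqref{eq:rec},
\[
\sum_a\kappa_au_a\le\sum_{a,b}\xi_{ab}(u_a-u_b)\le Kd_j+\sum_a|\kappa_a|\,e_a(j+1).
\]
Now average over $j$.
\end{proof}

We next show that heavy webpages force the top prices up. This creates slack for the lighter webpages, because
\begin{equation}\label{eq:top}
e_b(i)\ge-z_b(i)\ge c_i-T_b.
\end{equation}
Let $m_b=(b-1)/2$, $j_b=\lfloor b/2\rfloor$, and $\beta_{b,i}=\min\{1,(m_b-i+1)^+\}$, so that $\sum_i\beta_{b,i}=m_b$. For $b\ge2$, the sum of the top $m_b$ prices, counted fractionally, is
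\begin{equation}\label{eq:C}
C_b=\sum_i\beta_{b,i}c_i=m_bc_{j_b}+\sum_{i<j_b}(c_i-c_{j_b})=\sum_{i=1}^{n-1}\min(i,m_b)\,d_i.
\end{equation}

\begin{lemma}\label{lem:high}
For $2\le b\le n$ and $j=j_b$,
\[
\sum_{a<b}\Bigl(\frac{T_a}2-\frac{p_a}8\Bigr)\le C_b+\frac{d_j}4+\frac14\sum_{a<b}\bigl(e_a(j)+e_a(j+1)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $a<b$. Write $q=q_a(j-1)$ and $z=z_a(j)$, so that $T_a-c_j=z+p_aq$. If $x_a(i)>0$, then $c_i=T_a-\frac12p_a(q_a(i-1)+q_a(i))$. Telescoping gives
\[
G_a:=\sum_{i<j}x_a(i)(c_i-c_j)=q(T_a-c_j)-\tfrac12p_aq^2.
\]
It follows that
\[
D_a:=\frac{T_a-c_j}2-\frac{p_a}8-G_a=-\Bigl(q-\frac12\Bigr)z-\frac{p_a}2\Bigl(q-\frac12\Bigr)^2,
\]
which is at most $z^2/(2p_a)$ when $p_a>0$. We claim that
\begin{equation}\label{eq:D}
4D_a\le d_jx_a(j)+e_a(j)+e_a(j+1).
\end{equation}
\begin{itemize}
\item If $z>0$, then $z=\frac12p_ax_a(j)$, so $4D_a\le zx_a(j)$. The claim follows because $z\le d_j+e_a(j+1)$ by \eqref{eq:rec}.
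\item If $z<0$ and $q>0$, let $i$ be the last rank before $j$ with $x_a(i)>0$. Then $\frac12p_a\ge z_a(i)=c_i-y_a(i)\ge c_j-y_a(j-1)=|z|$. Hence $4D_a\le|z|=e_a(j)$.
\item In the remaining cases, $D_a\le0$.
\end{itemize}
Each rank has total probability one. So $\sum_{a<b}x_a(j)\le1$, and $\sum_{a<b}G_a\le C_b-m_bc_j$ by \eqref{eq:C}. Summing \eqref{eq:D} over $a<b$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:large}
If $n\ge9$, then $E\ge\sum_a\tau_ap_a$.
\end{lemma}
\begin{proof}
Let $\kappa_a=\frac49(n-a)-\frac12(a-1)$. Using $p_a=T_a+u_a$, we have
\begin{equation}\label{eq:split}
\sum_a\tau_ap_a=\sum_{a<b}\Bigl(\frac{p_a}3-\frac{p_b}2\Bigr)
=\sum_{b=2}^n\Bigl[\frac89\sum_{a<b}\Bigl(\frac{T_a}2-\frac{p_a}8\Bigr)-m_bT_b\Bigr]+\sum_a\kappa_au_a.
\end{equation}
Here $\sum_a\kappa_a\le0$ and $|\kappa_a|\le(n-1)/2$. Since $\kappa_a\le\frac49(n+1-2a)$, we also have $K=\sum_a\kappa_a^+\le n^2/9$.

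Let $h=\lfloor n/2\rfloor$ and $N=2(n-h)-1$, so that $N\ge\max(n-1,9)$. Define a probability vector by $w_j=0$ for $j<h$, $w_h=1/N$, and $w_j=2/N$ for $h<j<n$. Inequality \eqref{eq:top} gives $-m_bT_b\le-C_b+\sum_i\beta_{b,i}e_b(i)$. Together with Lemmas~\ref{lem:spread} and~\ref{lem:high}, this bounds \eqref{eq:split} from above by
\begin{align*}
&\sum_{b=2}^n\Bigl[-\frac{C_b}9+\frac29d_{j_b}+\sum_i\beta_{b,i}e_b(i)+\frac29\sum_{a<b}\bigl(e_a(j_b)+e_a(j_b+1)\bigr)\Bigr]\\
&\qquad+\sum_jw_j\Bigl(Kd_j+\sum_a|\kappa_a|\,e_a(j+1)\Bigr).
\end{align*}
Expand $C_b$ in terms of the gaps using \eqref{eq:C}. It remains to check that each $e_a(i)$ has coefficient at most $1$ and each $d_i$ has coefficient at most $0$.

Consider $e_a(i)$. It receives $\beta_{a,i}$, it receives $\frac29$ from each $b>a$ in $\{2i-2,\dots,2i+1\}$, and for $i\ge2$ it receives $w_{i-1}|\kappa_a|$.
\begin{itemize}
\item If $i\le h$, the total is at most $\frac89$ for $a<2i$, at most $\frac12+\frac29$ for $a=2i$, and equal to $1$ for $a>2i$.
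\item If $i=h+1$, the total is at most $\frac49+\frac12$.
\item If $i>h+1$, the total is $2|\kappa_a|/N\le1$.
\end{itemize}

Now consider $d_i$. For $i<h$ its coefficient is at most $-\frac{n-2}9+\frac49\le0$. For $i\ge h$, the terms $-C_b/9$ contribute $-Q$, where $Q=\frac19\sum_bm_b=\frac{n(n-1)}{36}\ge2$. Since $n\ge9$, we have $2K/N\le2n^2/81\le Q$. So the coefficient is at most $-Q+\frac49+\frac Q2\le0$ for $i=h$, and at most $-Q+Q=0$ for $i>h$.
\end{proof}

For the five remaining values of $n$ we take linear combinations of the equations \eqref{eq:rec}.

\begin{lemma}\label{lem:middle}
If $4\le n\le8$, then $E\ge\sum_a\tau_ap_a$.
\end{lemma}
\begin{proof}
For each such $n$, Appendix~\ref{app} lists numbers $\eta_1\ge\dots\ge\eta_n\ge0$, a probability vector $(w_1,\dots,w_{n-1})$, and multipliers $g_i(a)$ for $0\le i\le n$, with $g_0(a)=6\tau_a+\eta_a$. Put $\kappa_a=g_0(a)-g_n(a)$, $K=\sum_a\kappa_a^+$, and $w_0=0$. The listed values satisfy $\sum_a\kappa_a\le0$ and
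\begin{align}
g_i(a)+g_{i-1}(a)&\le2\eta_i&&(1\le a,i\le n),\label{eq:c1}\\
g_i(a)-g_{i-1}(a)&\le6-|\kappa_a|w_{i-1}&&(1\le a,i\le n),\label{eq:c2}\\
\textstyle\sum_ag_i(a)-\sum_ag_0(a)&\ge Kw_i&&(1\le i<n).\label{eq:c3}
\end{align}
We estimate $Z=\sum_a\sum_{i=1}^n\bigl(g_{i-1}(a)z_a(i)+g_i(a)|z_a(i)|\bigr)$ in two ways. By \eqref{eq:rec}, the identity $c_1=\sum_id_i$, and \eqref{eq:c3},
\begin{align*}
Z&=\sum_a\Bigl(g_0(a)p_a-\kappa_au_a+\sum_{i=1}^{n-1}\bigl(g_i(a)-g_0(a)\bigr)d_i\Bigr)\\
&\ge\sum_a(6\tau_a+\eta_a)p_a-\sum_a\kappa_au_a+K\sum_iw_id_i.
\end{align*}
By \eqref{eq:parts}, \eqref{eq:c1}, and \eqref{eq:c2},
\[
Z\le\sum_{a,i}\eta_ip_ax_a(i)+6E-\sum_jw_j\sum_a|\kappa_a|\,e_a(j+1).
\]
The rearrangement inequality gives $\sum_{a,i}\eta_ip_ax_a(i)\le\sum_a\eta_ap_a$. Comparing the two estimates and applying Lemma~\ref{lem:spread} yields $6\sum_a\tau_ap_a\le6E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
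The lower bound follows from Proposition~\ref{prop:slack} and Lemmas~\ref{lem:three}, \ref{lem:large}, and~\ref{lem:middle}.

For equality, take $p=(2,2,1)$. Let $\x$ give webpage $3$ the middle rank and place webpages $1$ and $2$ at the two ends in a uniformly random order. Then $p_aF_a(i)=2-i/2$ for $a=1,2$, and $p_3F_3(i)=3/2-i/2$. Every permutation has weight $5/2=P/2$, so $\x$ is minimax. It has $\SW(\x)=5$, whereas $\OPT=6$.
\end{proof}

\subsection{Ranking duel with many webpages}
We now decompose the loss over pairs of webpages. Let $W_{ba}=\sum_ix_b(i)F_a(i)$. This is the probability that $b$ precedes $a$ when their ranks are drawn \emph{independently} from their marginals, counting a tie as one half. We have $W_{ab}+W_{ba}=1$ and $\Ex[\pi(a)]=\frac12+\sum_iF_a(i)=1+\sum_{b\ne a}W_{ba}$. Therefore
\begin{equation}\label{eq:pairs}
L=\sum_{a<b}(p_a-p_b)W_{ba}.
\end{equation}
We compare $L$ with
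\[
B=\sum_{a<b}(p_a-p_b)\frac{p_b}{2p_a},
\]
where terms with $p_a=0$ are zero. Let $t_a$ be the last rank with $x_a(t_a)>0$. Then $-u_a=y_a(t_a)$, so
\begin{equation}\label{eq:last}
u_a=z_a(t_a)-c_{t_a}.
\end{equation}

\begin{lemma}\label{lem:error}
$L\le B+\frac38P$.
\end{lemma}
\begin{proof}
Fix $a$ with $p_a>0$, and scale so that $p_a=1$. For $b>a$, let $X_b=(1-p_b)(W_{ba}-p_b/2)$. By \eqref{eq:pairs}, it suffices to show $\sum_{b>a}X_b\le3/8$.

Put $t=t_a$ and $m=z_a(t)=x_a(t)/2>0$. For $1\le i<t$, let $\Delta_i=c_i-c_t$, and note that $\Delta_i\ge d_{t-1}\ge m$. With $\Delta_0=\infty$, define
\[
\sigma_i=\frac m4\Bigl(\frac1{\Delta_i}-\frac1{\Delta_{i-1}}\Bigr)\quad(1\le i<t),\qquad \sigma_t=\max\Bigl(m,\frac1{16}\Bigr).
\]
These numbers are non-negative, and $\sum_{i<t}\sigma_i\le1/4$. We claim that $X_b\le\sum_{i\le t}x_b(i)\sigma_i$. The lemma follows, since then $\sum_{b>a}X_b\le\frac14+\sigma_t(1-2m)\le\frac38$.

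If $q_b(t-1)=0$, then $X_b\le W_{ba}=mx_b(t)$, and the claim holds. Otherwise put $v=z_b(t)$. By Lemma~\ref{lem:prices},
\[
W_{ba}\le\sum_ix_b(i)(c_i+u_a)=\frac{p_b}2+u_a-u_b\le\frac{p_b}2+m-|v|,
\]
where the last step uses \eqref{eq:last} and $u_b\ge-y_b(t)=|v|-c_t$. If $|v|\ge m$, then $X_b\le0$. So assume $|v|<m$.

Let $s$ be the last rank before $t$ with $x_b(s)>0$. Then $y_b(s)=y_b(t-1)=c_t+v$, so $\frac12p_bx_b(s)=z_b(s)=\Delta_s-v>0$. Moreover $\Delta_{s-1}\ge2\Delta_s-v$, because $d_{s-1}\ge z_b(s)$ when $s\ge2$. With $\epsilon=v/\Delta_s<1$, we obtain
\[
x_b(s)\sigma_s\ge\frac m{4p_b}\cdot\frac{2(1-\epsilon)^2}{2-\epsilon}\ge\frac m{4p_b}\Bigl(1-\frac32\epsilon\Bigr)\ge\frac{m-\frac32v^+}{4p_b}.
\]
Also $x_b(t)\sigma_t\ge v^+/(8p_b)$. Adding these two bounds and using $1/(4p_b)\ge1-p_b$ gives
\[
\sum_{i\le t}x_b(i)\sigma_i\ge\frac{m-v^+}{4p_b}\ge(1-p_b)(m-|v|)\ge X_b.\qedhere
\]
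\end{proof}

\begin{lemma}\label{lem:converge}
Fix $R\ge1$. If all weights lie in $[1,R]$, then $|L-B|=O(n^{7/4})$, where the constant depends only on $R$.
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_n$ be independent and uniform on $(0,1]$. Let $I_a$ be the rank $i$ with $1-q_a(i)<V_a\le1-q_a(i-1)$. Then $I_a$ has distribution $x_a$, and $p_aV_a-u_a$ lies between $y_a(I_a)$ and $y_a(I_a-1)$. By Lemma~\ref{lem:fold},
\[
\epsilon_a:=|c_{I_a}-p_aV_a|\le z_a(I_a)+u_a.
\]
By \eqref{eq:rec}, we have $\sum_a\Ex[z_a(I_a)]\le(T_1-c_1)+\sum_id_i=T_1\le R$. By \eqref{eq:last},
\[
u_a^2\le z_a(t_a)^2=\tfrac12p_ax_a(t_a)z_a(t_a)\le\tfrac R2\,\Ex[z_a(I_a)].
\]
The Cauchy--Schwarz inequality now gives $\sum_a\Ex[\epsilon_a]=O(\sqrt n)$.

Let $a<b$. Unless $|p_aV_a-p_bV_b|\le\epsilon_a+\epsilon_b$, the larger of $p_aV_a$ and $p_bV_b$ corresponds to the strictly earlier rank. The density of $p_aV_a$ is at most $1$. So for any $\delta>0$, Markov's inequality bounds the probability of the exceptional event by $2\delta+\Ex[\epsilon_a+\epsilon_b]/\delta$. Since $\Pr[p_bV_b>p_aV_a]=p_b/(2p_a)$, the same quantity bounds $|W_{ba}-p_b/(2p_a)|$. Take $\delta=n^{-1/4}$ and sum over all pairs.
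\end{proof}

It remains to maximize $B/\OPT$ in the limit. We use the tangent inequality
\begin{equation}\label{eq:tangent}
\frac q2\Bigl(1-\frac qp\Bigr)\le\Bigl(\frac12-\rho\Bigr)q+\frac{\rho^2}2p\qquad(0\le q\le p,\ \rho\in\mathbb R),
\end{equation}
which is tight at $q=\rho p$. Equation \eqref{eq:alpha} has a root $\alpha\in(0,\pi/3)$ by the intermediate value theorem. The argument below applies to any such root, so it also proves that the root is unique. Let $\lambda=1-\frac43\sin^2\alpha$.

\begin{lemma}\label{lem:variational}
Every non-decreasing function $\psi:[0,1]\to[0,\infty)$ satisfies
\[
\iint_{0<s<t<1}\frac{\psi(s)}2\Bigl(1-\frac{\psi(s)}{\psi(t)}\Bigr)ds\,dt\le\lambda\int_0^1t\,\psi(t)\,dt.
\]
Equality holds for a positive, continuous, increasing function $\psi^*$.
\end{lemma}
\begin{proof}
Put $\omega=\frac32\cot\alpha$ and $\ell=\alpha/\omega$. The definitions and \eqref{eq:alpha} give
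\begin{equation}\label{eq:relations}
\omega\sin\omega\ell=\frac32\cos\omega\ell,\qquad
\lambda+\frac12=\frac32\cdot\frac{\omega^2+1/4}{\omega^2+9/4},\qquad
\lambda=\frac{e^{-\ell}}4.
\end{equation}
Let $\nu$ be the measure on $[e^{-\ell},e^\ell]$ with the positive density $q^{-3/2}\cos(\omega\ln q)$. Fix $p=e^r$ in this interval. Then $\nu(q<p)=A(r)-A(-\ell)$, where
\[
A(r)=e^{-r/2}\,\frac{\omega\sin\omega r-\frac12\cos\omega r}{\omega^2+1/4}.
\]
The first relation in \eqref{eq:relations} makes the boundary terms vanish in the integrals
\[
\int_{q<p}q^2d\nu=e^{3r/2}\,\frac{\frac32\cos\omega r+\omega\sin\omega r}{\omega^2+9/4},\qquad
\int_{q>p}\frac{d\nu}q=e^{-3r/2}\,\frac{\frac32\cos\omega r-\omega\sin\omega r}{\omega^2+9/4}.
\]
It also gives $A(-\ell)=-2e^\ell A(\ell)$, so $\frac12A(\ell)=-\lambda A(-\ell)$ by the third relation. Using the second relation, we conclude that
\begin{equation}\label{eq:stationary}
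\int_{q<p}\frac{q^2}{2p^2}\,d\nu+\int_{q>p}\Bigl(\frac12-\frac pq\Bigr)d\nu
=\Bigl(\lambda+\frac12\Bigr)A(r)+\frac{A(\ell)-A(r)}2=\lambda\,\nu(q<p).
\end{equation}
Normalize $\nu$ to a probability measure, and let $\psi^*$ be its quantile function. Apply \eqref{eq:tangent} to the integrand of the lemma with $\rho=\psi^*(s)/\psi^*(t)$. After integration, the coefficient of $\psi(t)$ is the left side of \eqref{eq:stationary} at $p=\psi^*(t)$, which equals $\lambda t$. For $\psi=\psi^*$ the tangent inequality is tight everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Apply Lemma~\ref{lem:variational} to the step function with values $p_n,\dots,p_1$ on $n$ intervals of equal length. This gives $B\le\lambda(\OPT+P/2)$. A uniformly random ordering shows that $\OPT\ge(n-1)P/2$, and $\lambda\le1/4$ by \eqref{eq:relations}. Hence Lemma~\ref{lem:error} yields
\[
\frac L{\OPT}\le\lambda+\frac{\lambda+3/4}{n-1}\le\lambda+\frac1{n-1}.
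\]
For the other direction, take $p_a=\psi^*(1-a/n)/\psi^*(0)$. Convergence of Riemann sums gives $B/\OPT\to\lambda$. Since $\OPT\ge\binom n2$, Lemma~\ref{lem:converge} gives $L/\OPT\to\lambda$.
\end{proof}

\subsection{Cost minimization ranking duel}
As before, it suffices to consider the cost $i$ for rank $i$. The minimax strategies are those of the welfare version. The optimal cost is $\sum_aap_a$, and the cost of $\x$ is $\sum_aap_a+L$.

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Apply \eqref{eq:tangent} to the term $(a,b)$ of $B$ with $\rho=a^2/b^2$. Lemma~\ref{lem:error} then gives $L\le\sum_a\mu_ap_a$, where
\[
\mu_a=\frac38+\sum_{b<a}\Bigl(\frac12-\frac{b^2}{a^2}\Bigr)+\frac{a^4}2\sum_{b>a}b^{-4}
=\frac38+\frac a6-\frac1{6a}+\frac{a^4}2\sum_{b>a}b^{-4}.
\]
We have $\mu_1=\frac38+\frac12(\frac{\pi^4}{90}-1)<0.4162<\frac5{12}$. For $a\ge2$, convexity gives $\sum_{b>a}b^{-4}\le\frac13(a+\frac12)^{-3}$, and expanding shows that $a^4\le(a-\frac34)(a+\frac12)^3$. Thus
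\[
\mu_a\le\frac a3+\frac14-\frac1{6a}=\frac{5a}{12}-\frac{(a-1)(a-2)}{12a}\le\frac{5a}{12}.
\]
This proves $\PoC_{cost}\le17/12$.

For the lower bound, fix $R>1$ and take $p_a=R^2/(1+(R-1)a/n)^2$. By Lemma~\ref{lem:converge}, as $n\to\infty$,
\[
\frac L{\sum_aap_a}\to\frac{\iint_{1<s<t<R}\frac12t^{-2}(1-s^2/t^2)\,ds\,dt}{\iint_{1<s<t<R}t^{-2}\,ds\,dt}=\frac{\frac13\ln R+O(1)}{\ln R+O(1)}.
\]
The right side tends to $1/3$ as $R\to\infty$.
\end{proof}

\section{Ranking duel with general valuation function}
Let $f\ge0$ be arbitrary, with distinct values $v_1>\dots>v_m$, and put $v_{m+1}=0$. Call the set of ranks of value $v_k$ the $k$-th \emph{level}, and let $N_k$ be the number of ranks in the first $k$ levels. For a minimax strategy $\x$, redefine $x_a(k)$ as the probability that $a$ is placed in level $k$, and define $q_a$ and $F_a$ accordingly.

Lemmas~\ref{lem:prices}--\ref{lem:compare} hold with the $m$ levels in place of the $n$ ranks. Indeed, in the assignment problem of Lemma~\ref{lem:prices}, give each rank of level $k$ the weights $p_aF_a(k)$. The argument that orders the prices shows that a rank of at least the same value has at least the same price, so each level has a single price. The other two lemmas use only the conclusion of Lemma~\ref{lem:prices}.

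\begin{lemma}\label{lem:threshold}
For every $1\le k\le m$, we have $\sum_ap_aq_a(k)\ge\frac34\sum_{a\le N_k}p_a$.
\end{lemma}
\begin{proof}
Write $q_a=q_a(k)$, and let $\theta=\max_ap_a(1-q_a)$. By Lemma~\ref{lem:compare}(iii), $q_a(p_a-\theta)\ge0$ for every $a$. Since $\sum_aq_a=N_k$,
\begin{align*}
\sum_ap_aq_a&=N_k\theta+\sum_aq_a(p_a-\theta)\ge\sum_{a\le N_k}\bigl(\theta(1-q_a)+p_aq_a\bigr)\\
&\ge\sum_{a\le N_k}p_a\bigl((1-q_a)^2+q_a\bigr)\ge\frac34\sum_{a\le N_k}p_a.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We decompose $f$ into thresholds, as in the 0-1 principle of \cite{poc}. By Lemma~\ref{lem:threshold},
\[
\SW(\x)=\sum_{k=1}^m(v_k-v_{k+1})\sum_ap_aq_a(k)\ge\frac34\sum_{k=1}^m(v_k-v_{k+1})\sum_{a\le N_k}p_a=\frac34\OPT.
\]
For tightness, take $p=(2,2,1)$ and $f=(1+\epsilon,1,0)$ with $\epsilon>0$. Since $f$ is strictly decreasing, the strategy in the proof of Theorem~\ref{thm:linear} is still minimax. Its welfare is $3+2\epsilon$, whereas $\OPT=4+2\epsilon$.
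\end{proof}

\appendix
\section{Feasible multipliers for Lemma~\ref{lem:middle}}\label{app}
The table lists the vectors $g_i=(g_i(1),\dots,g_i(n))$. Every $\eta_i$, $w_i$, and $g_i$ that is not listed is zero. Conditions \eqref{eq:c1} and \eqref{eq:c2} compare consecutive rows entry by entry, and condition \eqref{eq:c3} can be read from the last column. For $n=4$ we have $\kappa=(7,1,-2,-6)$, and for $n\ge5$ we have $\kappa=g_0$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|r|}
\hline
$n$ & Parameters & Multipliers & $\sum_ag_i(a)$\\
\hline
4 & $\eta_1=1$ & $g_0=(7,1,-4,-9)$ & $-5$\\
  & $w_2=1/4,\ w_3=3/4$ & $g_1=(-5,1,2,-3)$ & $-5$\\
  & $K=8$ & $g_2=(0,-1,-2,0)$ & $-3$\\
  & & $g_3=(0,0,2,0)$ & $2$\\
  & & $g_4=(0,0,-2,-3)$ & $-5$\\
\hline
5 & $\eta_1=2$ & $g_0=(10,3,-2,-7,-12)$ & $-8$\\
  & $w_3=w_4=1/2$ & $g_1=(-6,1,4,-1,-6)$ & $-8$\\
  & $K=13$ & $g_2=(0,-1,-4,0,0)$ & $-5$\\
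\hline
6 & $\eta_1=3$ & $g_0=(13,5,0,-5,-10,-15)$ & $-12$\\
  & $w_3=w_4=w_5=1/3$ & $g_1=(-7,1,6,1,-4,-9)$ & $-12$\\
  & $K=18$ & $g_2=(-1,-1,-6,-1,0,-3)$ & $-12$\\
\hline
7 & $\eta_1=5,\ \eta_2=1$ & $g_0=(17,8,2,-3,-8,-13,-18)$ & $-15$\\
  & $w_3=\dots=w_6=1/4$ & $g_1=(-7,2,8,3,-2,-7,-12)$ & $-15$\\
  & $K=27$ & $g_2=(-1,0,-6,-1,0,-1,-6)$ & $-15$\\
\hline
8 & $\eta_1=7,\ \eta_2=2$ & $g_0=(21,11,4,-1,-6,-11,-16,-21)$ & $-19$\\
  & $w_4=\dots=w_7=1/4$ & $g_1=(-7,3,10,5,0,-5,-10,-15)$ & $-19$\\
  & $K=36$ & $g_2=(-1,0,-6,-1,2,0,-4,-9)$ & $-19$\\
  & & $g_3=(0,0,0,0,-2,0,0,-3)$ & $-5$\\
\hline
\end{tabular}
\end{center}

\end{document}
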